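\documentclass[reqno,11pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cQ}{{\mathcal{Q}}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Beyond the Quadratic Sum Rule]{Beyond the Quadratic Sum Rule: Spectral Gems in $L^p$ and a Determinantal Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
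We determine what the density of states of a stationary Schr\"odinger operator on the line says about the $L^p$ norm of the potential, for every $2\le p<\infty$. Up to constants, the only constraints are the one coming from $p=2$ and the Lieb--Thirring inequality. In particular, a set bounded below is the spectrum of an ergodic potential of finite variance if and only if it is the spectrum of one with Gaussian tails, and these sets are described by their Martin function. The proof rests on an exact formula: under Haar measure on an isospectral torus, the Krein function is determinantal, with a kernel given by harmonic measure.
\end{abstract}

\maketitle

\section{Introduction}\label{s.1}

A \emph{gem of spectral theory}, in the terminology of Simon \cite{S11}, matches a condition on the coefficients of an operator with a condition on its spectral data. The model is Szeg\H{o}'s theorem. Its descendants include the Killip--Simon theorem for Schr\"odinger operators \cite{KS} and the theorem of Damanik, Eichinger and Yuditskii for canonical systems \cite{DEY}. Each of them comes from a sum rule whose coefficient side is, to leading order, an $L^2$ norm.

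For an operator $-d^2/dx^2+V$ with, say, a periodic potential, the corresponding identity is the averaged Zakharov--Faddeev formula \cite{ZF},
\begin{equation}\label{e.sumrule}
\langle V^2\rangle=\frac8\pi\int_0^\infty\sqrt\la\,M(\la)\,d\la+\frac{16}3\int_{-\infty}^0|\la|^{3/2}\,dN(\la).
\end{equation}
Here $\langle\cdot\rangle$ is the mean value, $N$ is the density of states, and $M$ is the Lyapunov exponent. The inverse theory built on this identity is well developed. Marchenko and Ostrovskii described the spectra of periodic $L^2$ potentials \cite{MO}. Kotani treated the inverse problem for the density of states of stationary potentials with finite second moment \cite{Ko}; see also \cite{CK}. For general potentials, Eichinger and Luki\'c found necessary conditions on the spectrum in terms of its Martin function \cite{EL}.

What happens when the exponent $2$ is replaced by $p>2$? The $L^p$ norm is not a spectral invariant, so there is no identity to look for. The question is rather which spectral data are compatible with a finite $L^p$ norm. Two obstructions are classical. The $L^2$ norm has to be finite, and the Lieb--Thirring inequality forces $\int_{-\infty}^0|\la|^{p-1/2}\,dN<\infty$. We show that there are no others. Moreover, a single potential with the given density of states has nearly the least possible $L^p$ norm for all $p$ at once.

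For Fourier series, one passes from $L^2$ to $L^p$ without changing the moduli of the coefficients by choosing the phases at random and applying Khinchin's inequality. The nonlinear analog of a random choice of phases is Haar measure on an isospectral torus. The difficulty is that the summands in the trace formula for $V$ are then strongly correlated, while the estimate has to be uniform in the number and the position of the gaps. We find the joint law of these summands in a form that involves nothing but harmonic measure. Elementary potential theory then gives a nonlinear counterpart of Rosenthal's inequality \cite{Ro}, with a Gaussian term coming from high energies and a Poisson-like term coming from solitons.

Random finite-gap potentials are also studied under the name of soliton gases. There, low moments have been computed from trace formulas \cite{El}, and the one-point distribution has been derived in a semiclassical regime \cite{CE}. Integration over Dirichlet data is used for the periodic Toda chain in \cite{GGKL}.

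We do not reach $p=\infty$; see Remark~\ref{r.bounded}.

Section~\ref{s.2} contains the statements. The main theorem and the determinantal formula are proved in Section~\ref{s.3}, and the description of spectra in Section~\ref{s.4}. Two appendices collect the background on isospectral tori and on weak limits of stationary potentials.

\section{Setting and Main Results}\label{s.2}

A \emph{stationary potential} is a random real function $V\in L^2_{\mathrm{loc}}(\bbR)$ with a translation invariant law. We write
$$
\langle\Phi(V)\rangle=\bbE\int_0^1\Phi(V(x))\,dx,\qquad \|V\|_p=\langle|V|^p\rangle^{1/p},
$$
and we always assume $\|V\|_2<\infty$. Let $n_I(\la)$ be the number of Dirichlet eigenvalues of $-d^2/dx^2+V$ on an interval $I$ that are less than $\la$. The \emph{density of states} is
$$
N(\la)=\lim_{L\to\infty}L^{-1}\,\bbE\,n_{[0,L]}(\la).
$$
It is continuous and nondecreasing, and we denote the associated measure by $N$ as well. If $V$ is ergodic, $\supp N$ is the almost sure spectrum; see \cite{PF}. We put $t_\pm=\max(\pm t,0)$ and
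$$
\Lambda_p(N)=\Big(\int_{-\infty}^0|\la|^{p-1/2}\,dN(\la)\Big)^{1/p}.
$$
The letters $c$ and $C$ denote positive absolute constants.

\begin{theorem}\label{t.main}
Let $V$ be a stationary potential with density of states $N$, and let $\sigma=\|V\|_2>0$. There is a stationary potential $W$ with the same density of states such that, for all $s>0$,
\begin{align}
\langle(W-s)_+\rangle&\le C\sigma e^{-cs^2/\sigma^2},\label{e.upper}\\
\langle(W+4s)_-\rangle&\le C\sigma e^{-cs^2/\sigma^2}+C\int_{-\infty}^{-s}|\la|^{1/2}\,dN(\la).\label{e.lower}
\end{align}
In particular,
\begin{equation}\label{e.rosenthal}
\|W\|_p\le C\big(\sqrt p\,\sigma+\Lambda_p(N)\big),\qquad 2\le p<\infty .
\end{equation}
\end{theorem}

Let $\sigma_p(N)$ be the infimum of $\|V\|_p$ over all stationary potentials with density of states $N$.

\begin{corollary}\label{c.gem}
If $N$ is the density of states of a stationary potential and $2\le p<\infty$, then
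$$
\max\big(\sigma_2(N),\Lambda_p(N)\big)\le\sigma_p(N)\le C\big(\sqrt p\,\sigma_2(N)+\Lambda_p(N)\big).
$$
Thus $N$ belongs to a potential with finite $p$-th moment if and only if $\Lambda_p(N)<\infty$.
\end{corollary}

The upper bound is \eqref{e.rosenthal}. For the lower bound, recall that the negative eigenvalues of $-d^2/dx^2+v$ on $\bbR$ obey $\sum|\la_j|^{p-1/2}\le\frac3{16}\int v_-^p$ when $p\ge2$ \cite{LT,AL}. Taking $v=V1_{[0,L]}$ and letting $L\to\infty$ gives $\Lambda_p(N)\le\|V\|_p$.

Next we turn to the spectrum as a set. A \emph{finite-gap set} is a set
$$
F=[e_0,\infty)\setminus U,\qquad U=\bigcup_{j=1}^g(a_j,b_j),\qquad e_0<a_1<b_1<\dots<a_g<b_g .
$$
Its \emph{Martin function} $M_F$ is the continuous function on $\bbC$ that vanishes on $F$, is positive and harmonic off $F$, and satisfies $M_F(z)-\Im\sqrt z\to0$ at infinity. We always take $\Im\sqrt z\ge0$. By the maximum principle, $M_F$ increases as $F$ decreases. For a closed set $E\subset[0,\infty)$ we define
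$$
M_E=\sup\{M_F:\ F\supset E\text{ finite-gap}\},\qquad
\cS(E)=\frac8\pi\int_0^\infty\sqrt\la\,M_E(\la)\,d\la .
$$
We call $E$ \emph{locally nonpolar} if $E\cap I$ has positive capacity for every open interval $I$ that meets $E$.

\begin{theorem}\label{t.spectra}
Let $E$ be closed, with $\min E=0$ and $\sup E=\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is the spectrum of an ergodic potential with $\langle V^2\rangle<\infty$.
\item[(ii)] $E$ is the spectrum of an ergodic potential with $\langle e^{\delta V^2}\rangle<\infty$ for some $\delta>0$.
\item[(iii)] $E$ is locally nonpolar and $\cS(E)<\infty$.
\end{itemize}
If these conditions hold and, for some $\varepsilon>0$,
\begin{equation}\label{e.log}
\int_0^\infty\sqrt\la\,\log^{2+\varepsilon}(2+\la)\,M_E(\la)\,d\la<\infty,
\end{equation}
then the potential in {\rm(ii)} can be chosen so that $V(x)/\sqrt{\log(2+|x|)}$ is almost surely in $L^\infty(\bbR)$.
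\end{theorem}

So the class of spectra is the same for all $2\le p<\infty$. The equivalence of (i) and (iii) belongs to the quadratic theory, and its proof by finite-gap approximation follows the idea of \cite{Ko}. What is new is (ii) and the pointwise bound.

We now state the formula behind these results. Fix a finite-gap set $F$ and let
$$
R(z)=(z-e_0)\prod_{j=1}^g(z-a_j)(z-b_j).
$$
Haar measure on the isospectral torus of $F$ defines a stationary potential $V_F$; see Appendix~\ref{a.1}. Its Dirichlet eigenvalues $\mu_j\in[a_j,b_j]$ at $x=0$ have the joint density
\begin{equation}\label{e.haar}
\mathrm{const}\cdot\prod_{j<k}(\mu_k-\mu_j)\prod_j|R(\mu_j)|^{-1/2}.
\end{equation}
The \emph{Krein function} $\xi(\la)$ equals $1/2$ on $F$, equals $1$ on the intervals $(a_j,\mu_j)$, and vanishes elsewhere. In terms of it, the trace formula reads \cite{Cr,GS}
\begin{equation}\label{e.trace}
V_F(0)=e_0+\sum_{j=1}^g(a_j+b_j-2\mu_j)=e_0+\int_{e_0}^\infty(1-2\xi(\la))\,d\la .
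\end{equation}
Let $\omega(z,\cdot)$ be the harmonic measure of $\bbC\setminus F$, and set
\begin{equation}\label{e.kernel}
K(\la,\mu)=1_{\{\la\ge\mu\}}-\omega\big(\la,F\cap(\mu,\infty)\big),\qquad\la,\mu\in U .
\end{equation}

\begin{theorem}\label{t.det}
For distinct points $\la_1,\dots,\la_n\in U$,
\begin{equation}\label{e.det}
\bbE\big[\xi(\la_1)\cdots\xi(\la_n)\big]=\det\big[K(\la_i,\la_k)\big]_{i,k=1}^n .
\end{equation}
Moreover, for every bounded real measurable $f$,
\begin{equation}\label{e.conc}
\log\bbE\exp\int f\,(\xi-\bbE\xi)\,d\la\le\cQ(f):=8\iint_{U^2}\frac{|f(\la)f(\mu)|\,M_F(\la)M_F(\mu)}{M_F(\la+i|\la-\mu|)^2}\,d\la\,d\mu .
\end{equation}
\end{theorem}

\begin{remark}
The $\mu_j$ cannot be treated as independent. Cut one gap into many equal pieces by inserting very short bands. This barely changes $M_F$, hence it barely changes the variance of $V_F(0)$. But it makes $\sum(b_j-a_j)^2$ as small as we like.
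\end{remark}

\begin{remark}\label{r.bounded}
The theorem of de Leeuw, Kahane and Katznelson \cite{KKL} suggests that (iii) also describes the spectra of \emph{bounded} ergodic potentials. We have not proved this. Haar measure alone cannot give it, since by \eqref{e.trace} the maximum of $V_F(0)$ over the torus is $e_0+|U|$.
\end{remark}

\section{Proof of the Main Theorem}\label{s.3}

Until the last step, $F$ is a fixed finite-gap set, $M=M_F$, and $N$ is the density of states of $V_F$. We have $M(\bar z)=M(z)$ and $\Delta M=2\pi N$. Furthermore,
\begin{equation}\label{e.mono}
M(\la+iy)\ \text{ is nondecreasing and }\ M(\la+iy)/y\ \text{ is nonincreasing in }y>0 .
\end{equation}
The first property is recalled in Appendix~\ref{a.1}. The second holds for every positive harmonic function in the upper half plane $\bbC_+$.

We begin with a variant of a lemma of Benedicks \cite{Be}.

\begin{lemma}\label{l.escape}
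Let $\la\in\bbR$, let $D$ be the disk $\{|z-\la|<r\}$, and let $z_0\in D\setminus F$. The harmonic measure of $\partial D$ in $D\setminus F$ at $z_0$ is at most
$$
\frac{|z_0-\la|^2}{r^2}+\frac{4M(z_0)}{M(\la+ir)} .
$$
\end{lemma}

\begin{proof}
Let $\nu$ be the restriction of this harmonic measure to $\partial D$, and write $y=\Im z$. The harmonic function $\Re(z-\la)^2$ is nonnegative on $F$ and equals $r^2-2y^2$ on $\partial D$. Hence
$$
|z_0-\la|^2\ge r^2\nu(\partial D)-2\int y^2\,d\nu .
$$
For $z\in\partial D\cap\bbC_+$, the hyperbolic distance $d$ from $z$ to $\la+ir$ satisfies $\cosh d=r/y$. By Harnack's inequality and symmetry, $M(z)\ge\frac{|y|}{2r}M(\la+ir)$ on $\partial D$. Therefore
$$
M(z_0)=\int M\,d\nu\ge\frac{M(\la+ir)}{2r^2}\int y^2\,d\nu .
$$
The two inequalities give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.det}]
Let $u_k(z)=\omega(z,F\cap[b_k,\infty))$ for $1\le k\le g$. The functions $\partial_zu_k$ and $\sqrt{-R}$ are holomorphic off $F$, and both have opposite boundary values on the two sides of each band. Also, $\partial_zu_k$ is $O(|z-e|^{-1/2})$ at each band edge $e$ and $O(|z|^{-3/2})$ at infinity. So their product is a polynomial of degree at most $g-1$. It follows that $\det[u_k'(\mu_j)]$ is a constant multiple of the density \eqref{e.haar}.

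Since $u_k(b_j)=1_{\{j\ge k\}}$ and $u_k(a_j)=1_{\{j>k\}}$, we have $\int_{a_j}^{b_j}u_k'=\delta_{jk}$. Thus $\det[u_k'(\mu_j)]$ has integral $1$ and is equal to \eqref{e.haar}. Consequently,
\begin{equation}\label{e.product}
\bbE\prod_{j=1}^gf_j(\mu_j)=\det\Big[\int_{a_j}^{b_j}f_j\,u_k'\Big]_{j,k=1}^g
\end{equation}
for bounded functions $f_j$.

Suppose first that the $\la_i$ lie in different gaps, with indices $j_i$. Take $f_{j_i}=1_{(\la_i,\infty)}$, and $f_j=1$ for the remaining $j$. The rows with $f_j=1$ are rows of the identity matrix. So \eqref{e.product} reduces to the determinant with entries
$$
u_{j_k}(b_{j_i})-u_{j_k}(\la_i)=K(\la_i,\la_k),
$$
and \eqref{e.det} holds.

In general, order the points increasingly and suppose that $\la_k$ and $\la_{k+1}$ lie in one gap. Then $\xi(\la_k)\xi(\la_{k+1})=\xi(\la_{k+1})$. By \eqref{e.kernel}, column $k$ of the matrix minus column $k+1$ is the $k$-th unit vector. Thus neither side of \eqref{e.det} changes when $\la_k$ is deleted, and \eqref{e.det} follows by induction.

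Expanding the exponential, we obtain a Fredholm series,
$$
\bbE\exp\int_Uf\xi=\sum_{n\ge0}\frac1{n!}\int_{U^n}\det\big[K(\la_i,\la_k)f(\la_k)\big]\,d\la_1\cdots d\la_n .
$$
Expand each determinant with respect to its diagonal entries. The kernel is bounded, so Hadamard's inequality allows us to rearrange the series. The result is $\exp\big(\int_Uf(\la)K(\la,\la)\,d\la\big)\,D_0$, where $D_0$ is the same series with all diagonal entries replaced by zero. Since $K(\la,\la)=\bbE\xi(\la)$, and $\xi$ is not random off $U$, the left side of \eqref{e.conc} is $\log D_0$.

The determinants do not change if $K(\la,\mu)f(\mu)$ is replaced by
$$
T(\la,\mu)=\Big(\frac{|f(\la)|}{M(\la)}\Big)^{1/2}K(\la,\mu)\,\big(M(\mu)|f(\mu)|\big)^{1/2}\sgn f(\mu).
$$
For $\la\ne\mu$, the number $|K(\la,\mu)|$ is the harmonic measure at $\la$ of the part of $F$ on the far side of $\mu$. Lemma~\ref{l.escape}, with $z_0=\la$ and $r=|\la-\mu|$, yields
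$$
|K(\la,\mu)|\le\frac{4M(\la)}{M(\la+i|\la-\mu|)} .
$$
Hence $\frac12\iint|T|^2\le\cQ(f)$. For a square integrable kernel, the series $D_0$ is the regularized determinant $\det_2(I+T)$, and Carleman's inequality states that $|\det_2(I+T)|\le\exp(\frac12\iint|T|^2)$; see \cite[Chapter~9]{S05}. This proves \eqref{e.conc}.
\end{proof}

From now on we assume that $\|V_F\|_2\le1$. The sum rule \eqref{e.sumrule} gives
\begin{equation}\label{e.small}
\int_0^\infty\sqrt\la\,M(\la)\,d\la\le1,\qquad\int_{-\infty}^0|\la|^{3/2}\,dN(\la)\le1 .
\end{equation}
By \eqref{e.rep}, we have $|M(z)-\Im\sqrt z|\le|z|^{-1/2}$ for $\Im z\ge1$. Since $\Im\sqrt{\la+iy}\ge0.45\sqrt y$ for $y\ge|\la|$, it follows that
\begin{equation}\label{e.size}
\tfrac15\sqrt y\le M(\la+iy)\le2\sqrt y,\qquad y\ge\max(|\la|,4).
\end{equation}

The next two lemmas deal with high and low energies, respectively.

\begin{lemma}\label{l.high}
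Let $f$ be bounded and supported in $[1,\infty)$, and let $f^*(\la)=\sup_{[\la/2,2\la]}|f|$. Then
$$
\cQ(f)\le C\int_1^\infty f^*(\la)^2\sqrt\la\,M(\la)\,d\la .
$$
\end{lemma}

\begin{proof}
Write $r=|\la-\mu|$. Consider first the region $1/2\le\mu/\la\le2$. By Harnack's inequality, $M(\la+ir)$ and $M(\mu+ir)$ are comparable. So it is enough to treat the part where $M(\mu)\le M(\la)$. By \eqref{e.mono}, and by \eqref{e.size} with $y=4\la$,
$$
M(\la+ir)\ge\max\Big(M(\la),\frac r{10\sqrt\la}\Big).
$$
The integrand in $\cQ(f)$ is therefore at most
$$
Cf^*(\la)^2\frac{M(\la)^2}{(M(\la)+r/\sqrt\la)^2},
$$
whose integral in $\mu$ is at most $Cf^*(\la)^2\sqrt\la\,M(\la)$.

In the remaining region we have $r\ge\max(1,\la/2)$. Taking $y=4r$ in \eqref{e.size} and using \eqref{e.mono}, we get $M(\la+ir)\ge1/10$. This region contributes at most
$$
C\Big(\int|f|M\Big)^2\le C\int f^2M\cdot\int_1^\infty M\le C\int f^2\sqrt\la\,M ,
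$$
by \eqref{e.small}.
\end{proof}

\begin{lemma}\label{l.low}
For $s\ge4$,
$$
\bbE\int_{-\infty}^{-s}\xi(\la)\,d\la\le C\int_{-\infty}^{-s}|\la|^{1/2}\,dN(\la).
$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e.pole}
\omega(is,\cdot)\le Cs^{-1/2}N\quad\text{as measures on }F .
\end{equation}
Let $G$ be the Green function of $\bbC\setminus F$ with pole $is$. Put $B=\{|z-is|\le s/2\}$ and $\gamma=\max_{\partial B}G$, so that $G\le\gamma$ outside $B$. By \eqref{e.size} and Harnack's inequality, $M$ is comparable to $\sqrt s$ on $B$.

Let $D=\{|z|<\kappa s\}$. By Lemma~\ref{l.escape} and \eqref{e.size}, the harmonic measure of $\partial D$ in $D\setminus F$ is at most $C\kappa^{-1/2}$ at the points of $\partial B$. Fix an absolute $\kappa\ge2$ for which this is at most $1/2$. The function $G(z)-\log(2\kappa s/|z-is|)$ is harmonic in $D\setminus F$. It is nonpositive on $F\cap D$ and at most $\gamma$ on $\partial D$. Evaluating it on $\partial B$ gives $\gamma\le\log(4\kappa)+\gamma/2$, and hence $\gamma\le C$.

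Thus $G\le Cs^{-1/2}M$ on $\partial B$, and by the maximum principle the same is true outside $B$. Both sides vanish on $F$. Comparing normal derivatives on the bands, we obtain \eqref{e.pole}.

Now let $v(z)=\omega(z,F\cap(-\infty,-s])$. We claim that $\bbE\xi(\la)\le v(\la)$ for almost every $\la\le-s$. In a gap this holds because $\bbE\xi(\la)=K(\la,\la)=\omega(\la,F\cap(-\infty,\la))$. On $F$ we have $v=1$, and below $e_0$ we have $\xi=0$. By the Poisson formula in $\bbC_+$ and \eqref{e.pole},
$$
\int_{-2s}^{-s}\bbE\xi\le\int_{-2s}^{-s}v\le5\pi s\,v(is)\le C\sqrt s\,N(-s).
$$
It remains to replace $s$ by $2^ks$ and sum over $k\ge0$.
\end{proof}

\begin{proposition}\label{p.torus}
Let $F$ be any finite-gap set, and let $\sigma>0$ satisfy $\sigma\ge\|V_F\|_2$. Then $W=V_F$ obeys \eqref{e.upper} and \eqref{e.lower}.
\end{proposition}

\begin{proof}
The scaling $V\mapsto a^2V(a\,\cdot)$ replaces $F$ by $a^2F$ and $N(\la)$ by $aN(\la/a^2)$. Both inequalities are invariant under it, so we may take $\sigma=1$. By \eqref{e.trace},
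$$
V_F(0)=1+X-Y,\qquad X=\int_1^\infty(1-2\xi),\qquad Y=2\int_{-\infty}^1\xi\ge0 .
$$
Let $Z=X-\bbE X$. Theorem~\ref{t.det}, Lemma~\ref{l.high} and \eqref{e.small} give
$$
\bbE e^{tZ}\le e^{Ct^2},\qquad t\in\bbR .
$$
For $s\ge4$ we have $Y\le3s+2\int_{-\infty}^{-s}\xi$. By Lemma~\ref{l.low},
$$
\bbE(Y-3s)_+\le C\int_{-\infty}^{-s}|\la|^{1/2}\,dN .
$$
With $s=4$ and \eqref{e.small}, this shows that $\bbE Y\le C$. Since $|\bbE V_F(0)|\le1$, we get $-1\le1+\bbE X\le C$. Therefore
$$
(V_F(0)-s)_+\le(Z+C-s)_+,\qquad(V_F(0)+4s)_-\le(Z+s-1)_-+(Y-3s)_+ .
$$
Taking expectations proves the proposition for $s\ge4$. For $s<4$ it follows from $\bbE|V_F(0)|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.approx}, there are finite-gap sets $F_n$ such that $\|V_{F_n}\|_2\to\sigma$ and the densities of states $N_n$ converge to $N$ pointwise. By Lemma~\ref{l.compact}, a subsequence of $V_{F_n}$ converges to a stationary potential $W$ with density of states $N$.

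The sum rule bounds $\int_{-\infty}^0|\la|^{3/2}\,dN_n$ uniformly. Hence $\int_{-\infty}^{-s}|\la|^{1/2}\,dN_n$ converges to the same integral for $N$. The functions $(t-s)_+$ and $(t+4s)_-$ are convex, so by Lemma~\ref{l.compact} the bounds of Proposition~\ref{p.torus} pass to $W$.

Finally, insert \eqref{e.upper} and \eqref{e.lower} into
$$
\langle|W|^p\rangle=p(p-1)\int_0^\infty s^{p-2}\big\langle(W-s)_++(W+s)_-\big\rangle\,ds .
$$
We obtain $\langle|W|^p\rangle\le(C\sqrt p\,\sigma)^p+Cp\,4^p\Lambda_p(N)^p$, which gives \eqref{e.rosenthal}.
\end{proof}

\section{Proof of Theorem~\ref{t.spectra}}\label{s.4}

Throughout, $E$ is as in the theorem.

\begin{lemma}\label{l.necessary}
Let $V$ be a stationary potential with $\supp N\subset E$. Then $N$ charges no polar set, and $\|V\|_2^2\ge\cS(E)$. All such $V$ with $\|V\|_2^2=\cS(E)$ have the same density of states.
\end{lemma}

\begin{proof}
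Choose $F_n$ by Lemma~\ref{l.approx}, and pass to a subsequence along which the data $m$ and $\rho$ in \eqref{e.rep} converge, the measures vaguely. The limit $\rho$ has mass at most $\|V\|_2^2/8$. By \eqref{e.mono}, the $M_{F_n}$ are locally uniformly bounded. They converge in $L^1_{\mathrm{loc}}(\bbC)$ to a locally bounded subharmonic function $u\ge0$ with $\Delta u=2\pi N$, and
\begin{equation}\label{e.u}
u(z)=\Im\Big[\frac1{\sqrt z}\Big(z-\frac m2+\int\frac{d\rho(\la)}{\la-z}\Big)\Big],\qquad z\in\bbC_+ .
\end{equation}
As $u$ is locally bounded, $N$ charges no polar set.

The function $k\mapsto u(k^2)$ is nonnegative and harmonic in $\bbC_+$, and it is asymptotic to $\Im k$ on the ray $\arg k=\pi/4$. By the Herglotz representation, $u(z)\ge\Im\sqrt z$. Now let $F\supset E$ be a finite-gap set. Then $M_F-u$ is harmonic off $F$, and its upper limits on $F$ and at infinity are nonpositive. So $M_F\le u$ off $F$.

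By \eqref{e.u}, the density of the absolutely continuous part of $\rho$ on $(0,\infty)$ is
$$
\pi^{-1}\sqrt\la\,u(\la+i0)\ge\pi^{-1}\sqrt\la\,M_E(\la).
$$
This proves $\|V\|_2^2\ge\cS(E)$. In the case of equality, $d\rho=\pi^{-1}\sqrt\la\,M_E\,1_{(0,\infty)}\,d\la$. At most one value of $m$ then makes \eqref{e.u} bounded near $0$. Thus $u$, and with it $N$, is determined by $E$.
\end{proof}

The lemma shows that (i) implies (iii), and clearly (ii) implies (i).

Assume (iii). We may suppose that $E$ has a gap, since otherwise $V=0$ will do. After scaling, $\cS(E)\le1$. Enumerate the bounded gaps of $E$, and let $F_n$ be $[0,\infty)$ with the first $n$ of them removed (all of them, if there are fewer than $n$). Since $E$ has no isolated points, $F_n$ is a finite-gap set. Every finite-gap set containing $E$ contains some $F_n$, so $M_{F_n}\uparrow M_E$. By \eqref{e.sumrule}, $\|V_{F_n}\|_2^2\le\cS(E)$.

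Let $V$ be a subsequential limit of $V_{F_n}$ as in Lemma~\ref{l.compact}. Then $\|V\|_2^2\le\cS(E)$, and its density of states $N$ is supported in $E$. As in the proof of Theorem~\ref{t.main}, we have $\|V\|_p\le C\sqrt p$. Hence $\langle e^{cV^2}\rangle<\infty$.

We check that $\supp N=E$. The sequence $M_{F_n}$ is locally uniformly bounded by \eqref{e.mono} and \eqref{e.size}. So the upper regularization $u$ of $M_E$ is subharmonic with $\Delta u=2\pi N$. By the Brelot--Cartan theorem, $u=M_E=0$ on $E$ outside a polar set. Suppose that an open interval $I$ meets $E$ and $N(I)=0$. Then $u$ is nonnegative and harmonic in $(\bbC\setminus\bbR)\cup I$, and it vanishes somewhere on the nonpolar set $E\cap I$. This contradicts the minimum principle.

Now decompose the law of $V$ into ergodic components. Almost every component has density of states supported in $E$ and satisfies $\langle e^{cV^2}\rangle<\infty$. By Lemma~\ref{l.necessary}, its second moment is at least $\cS(E)$. The average of these moments is at most $\cS(E)$, so equality holds almost surely. By Lemma~\ref{l.necessary} again, almost all components have the same density of states, which must be $N$. This proves (ii).

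It remains to prove the pointwise bound under \eqref{e.log}. Here we adapt the dyadic argument of Salem and Zygmund \cite{SZ}. Put
$$
\|h\|_*=\operatorname*{ess\,sup}_{x\in\bbR}\frac{|h(x)|}{\sqrt{\log(2+|x|)}} .
$$
This norm is lower semicontinuous under the convergence in Lemma~\ref{l.compact}. So it suffices to bound $\bbE\|V_F\|_*$ uniformly over $F=F_n$.

Let $\xi(x,\cdot)$ be the Krein function of $V_F(x+\cdot)$. For $y\ge1$ define
$$
v_y(x)=\int_0^\infty\frac y{\la+y}\,(1-2\xi(x,\la))\,d\la=-2y\log\big(2\sqrt y\,\psi_+(x)\psi_-(x)\big).
$$
Here $\psi_\pm$ are the positive Weyl solutions at energy $-y$, and the second equality is \eqref{e.green}. By \eqref{e.trace}, $v_y\to V_F$ uniformly as $y\to\infty$. The functions $w_\pm=\psi_\pm'/\psi_\pm$ are bounded and stationary, and they satisfy $w_\pm'+w_\pm^2=V_F+y$. Thus $\langle w_\pm^2\rangle\le2y$, and
\begin{equation}\label{e.deriv}
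\langle|v_y'|^2\rangle\le32y^3 .
\end{equation}

Let $h_0$ be $v_1$ minus its expectation. For $k\ge1$, let $h_k$ be $v_{2^k}-v_{2^{k-1}}$ minus its expectation. Then $V_F=\langle V_F\rangle+\sum_kh_k$. For $k\ge1$, the weight in the integral defining $h_k$ is at most $C\min(\la/2^k,2^k/\la)$. We bound the integral over $[0,1]$ trivially and apply Theorem~\ref{t.det} and Lemma~\ref{l.high} to the rest. For all $k\ge0$ and $x,t\in\bbR$, this gives $\bbE e^{th_k(x)}\le e^{s_k^2t^2/2}$ with
$$
s_k^2=C4^{-k}+C\int_1^\infty\min\Big(\frac\la{2^k},\frac{2^k}\la\Big)^2\sqrt\la\,M_E(\la)\,d\la .
$$

Divide each interval $[l,l+1]$ into $q_l^5$ equal parts, where $q_l=2^k(2+|l|)$. The probability that $|h_k|>ts_k\sqrt{\log q_l}$ at one of the division points, for some integer $l$, is at most $4\sum_lq_l^{5-t^2/2}$. Its integral over $t\ge4$ is at most $C$. Between adjacent division points, $h_k$ varies by at most $q_l^{-5/2}\|h_k'\|_{L^2(l,l+1)}$. By \eqref{e.deriv}, the expected sum of these errors over all $l$ is at most $C2^{-k}$. Therefore
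$$
\bbE\|h_k\|_*\le C\big(s_k\sqrt{1+k}+2^{-k}\big).
$$
Condition \eqref{e.log} gives $\sum(1+k)^{2+\varepsilon}s_k^2<\infty$. By the Cauchy--Schwarz inequality, $\sum s_k\sqrt{1+k}<\infty$. The resulting bound does not depend on $n$, and the proof is complete.\qed

\begin{appendix}

\section{The Isospectral Torus and the Sum Rule}\label{a.1}

We recall the classical facts on finite-gap potentials used above; see \cite[Chapter~1]{GH}, \cite{Ma}, and \cite{JM}.

For $\vartheta\in(\bbR/2\pi\mathbb Z)^g$ put
$$
\mu_j=a_j+(b_j-a_j)\sin^2\frac{\vartheta_j}2,\qquad
r_j(\mu)=\Big|\frac{R(\mu)}{(\mu-a_j)(\mu-b_j)}\Big|^{1/2}.
$$
The Dubrovin equations are
$$
\frac{d\vartheta_j}{dx}=\frac{2r_j(\mu_j)}{\prod_{k\ne j}|\mu_j-\mu_k|}.
$$
Each solution defines a potential $e_0+\sum_j(a_j+b_j-2\mu_j(x))$ with spectrum $F$, and every periodic potential with spectrum $F$ arises in this way. For $z<e_0$, the diagonal of the resolvent kernel is
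\begin{equation}\label{e.green}
\psi_+(x)\psi_-(x)=\frac{\prod_j(\mu_j(x)-z)}{2\sqrt{|R(z)|}} .
\end{equation}

Consider the density $\prod_{j<k}(\mu_k-\mu_j)\prod_jr_j(\mu_j)^{-1}$ on the torus. Its product with the $j$-th component of the Dubrovin field does not depend on $\vartheta_j$, so it is invariant under the flow. Once normalized, it is the measure that the Abel map sends to Haar measure. It defines the stationary potential $V_F$, and in the variables $\mu_j$ it becomes \eqref{e.haar}.

All potentials on the torus have the same density of states $N$ and the same mean values $m=\langle V_F\rangle$ and $\langle V_F^2\rangle$. Their Lyapunov exponent is $M_F$. These quantities are encoded in the quasimomentum $\Theta$, which is holomorphic in $\bbC_+$ and continuous up to $\bbR$. It satisfies
$$
\Im\Theta=M_F,\qquad\Re\Theta(\la)=\pi N(\la)\quad(\la\in\bbR),\qquad i\Theta'(z)=\int\frac{dN(\la)}{\la-z},
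$$
and, at infinity,
$$
\Theta(z)=\sqrt z-\frac m{2\sqrt z}-\frac{\langle V_F^2\rangle}{8z^{3/2}}+O(|z|^{-5/2}).
$$
In particular $\partial_yM_F=\Re\Theta'>0$ in $\bbC_+$, as stated in \eqref{e.mono}.

The function $\sqrt z\,\Theta(z)-z+m/2$ vanishes at infinity, so it is the Cauchy transform of its imaginary part on $\bbR$. That is,
\begin{equation}\label{e.rep}
\sqrt z\,\Theta(z)=z-\frac m2+\int\frac{d\rho(\la)}{\la-z},\qquad\rho(\bbR)=\frac{\langle V_F^2\rangle}8,
\end{equation}
where $d\rho=\pi^{-1}\sqrt\la\,M_F(\la)\,d\la$ for $\la>0$ and $d\rho=\sqrt{|\la|}\,N(\la)\,d\la$ for $\la<0$. After an integration by parts, the formula for $\rho(\bbR)$ is the sum rule \eqref{e.sumrule}.

\section{The Density of States and Weak Limits}\label{a.2}

For adjacent intervals $I$ and $J$ we have $n_I+n_J\le n_{I\cup J}\le n_I+n_J+1$. Also, $n_{[0,L]}(\la)\le L\int_0^L(V-\la)_-$ by Bargmann's bound. Hence the limit defining $N$ exists, and
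\begin{equation}\label{e.local}
0\le N(\la)-L^{-1}\,\bbE\,n_{[0,L]}(\la)\le L^{-1}.
\end{equation}
Since Dirichlet eigenvalues are simple, it follows that $N$ is continuous.

We identify a potential with its primitive $Q(x)=\int_0^xV$. Convergence of stationary potentials means convergence in law of the primitives in $C(\bbR)$, with the topology of locally uniform convergence.

\begin{lemma}\label{l.compact}
Let $V_n$ be stationary potentials with $\sup_n\|V_n\|_2<\infty$. Then a subsequence converges to a stationary potential $V$. Along it, $N_n(\la)\to N(\la)$ for every $\la$, and $\langle\Phi(V)\rangle\le\liminf\langle\Phi(V_n)\rangle$ for every convex $\Phi\ge0$.
\end{lemma}

\begin{proof}
On any interval, the $L^2$ norm of $V_n$ bounds the H\"older seminorm of order $1/2$ of $Q_n$. This gives tightness, and any limit has stationary increments.

For absolutely continuous $Q$, the integral $\int_0^1\Phi(Q')$ is the supremum of $\sum\Delta x\,\Phi(\Delta Q/\Delta x)$ over all partitions. This supremum is lower semicontinuous on $C(\bbR)$. With $\Phi(t)=t^2$ we see that the limit is the primitive of a potential with $\|V\|_2<\infty$. The claim for general $\Phi$ follows.

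The identity $\int V\phi^2=-2\int Q\phi\phi'$ shows that the Dirichlet eigenvalues on $[0,L]$ depend continuously on $Q$. So if $Q_n\to Q$ uniformly, the limit points of the counting functions at $\la$ lie between $n_{[0,L]}(\la)$ and $n_{[0,L]}(\la)+1$. The counting functions are uniformly integrable by Bargmann's bound. By \eqref{e.local}, $\limsup|N_n(\la)-N(\la)|\le2/L$ for every $L$.
\end{proof}

\begin{lemma}\label{l.approx}
For every stationary potential $V$, there are finite-gap sets $F_n$ such that $\|V_{F_n}\|_2\to\|V\|_2$ and the densities of states of $V_{F_n}$ converge pointwise to that of $V$.
\end{lemma}

\begin{proof}
Place $k$ independent copies of $V|_{[0,n]}$ side by side and continue periodically. We use \eqref{e.local}, the inequalities preceding it, and the law of large numbers. For large $k$, they yield a realization whose mean square is within $1/n$ of $\|V\|_2^2$, and whose density of states is within $3/n$ of $N$ at the first $n$ rationals in a fixed enumeration.

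By a theorem of Marchenko and Ostrovskii, finite-gap potentials are dense in $L^2$ among the real potentials of a given period \cite[Section~3.4]{Ma}. So we may replace our realization by a periodic potential with finite-gap spectrum $F_n$, at the cost of doubling the errors. This potential has the same density of states and the same mean square as $V_{F_n}$. Convergence at the rationals implies convergence everywhere, because all the functions are monotone and $N$ is continuous.
\end{proof}

\end{appendix}

\end{document}
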